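\documentclass[aps,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Gth}{\Gamma_{\rm th}}

\begin{document}
\title{Limits on $\Delta$-threshold structures in the proton-antiproton system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The structures in $e^+e^-\to p\bar p$ between 2.1 and 2.5~GeV have been attributed to the $N\bar\Delta$ and $\Delta\bar\Delta$ thresholds, on the basis of one-loop graphs with fitted normalization. We sum the rescattering to all orders and determine which line shapes such a threshold can generate. For a constant $\Delta$ width and arbitrary interactions, they fill exactly an ellipsoid whose size is the $\Delta$ production cross section at a single energy. We also derive bounds for coupled thresholds and for $S$-wave cusps with an energy-dependent width. If the dip seen by BESIII at 2.31~GeV is due to the two cusps, $\Delta$ production at this energy must exceed 220~pb (100~pb within two standard deviations), compared with 148~pb for $p\bar p$.
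\end{abstract}

\maketitle

\section{Introduction}
\noindent
The cross section for $e^+e^-\to p\bar p$ does not fall smoothly between threshold and the $J/\Psi$. BABAR found a sequence of shoulders and dips \cite{BaBar}, which can be described as a damped oscillation of the effective form factor (FF) \cite{BTG}. BESIII confirmed the pattern \cite{BESpp} and found a similar one for the neutron \cite{BESnn}. Its origin is still open.

Rosner suggested the $N\bar\Delta$ threshold as a cause \cite{Rosner}. Lorenz, Hammer and Mei{\ss}ner \cite{LHM} added the $\Delta\bar\Delta$ threshold. They showed that two scalar triangle graphs on top of a pole background describe the BABAR data, and proposed that the two thresholds account for the periodicity. The normalizations of the graphs were fitted, and the spin structure, the vertex functions and the resummation were left open. Later work has concentrated on broad vector poles \cite{Lin,Yan}, isospin interference \cite{Cao} and the $N\bar N$ final-state interaction \cite{Yang,Qian,Ji,Salnikov}. We know of no calculation that determines how large an effect the $\Delta$ thresholds can have.

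The obstacle is that the $N\bar\Delta$ and $\Delta\bar\Delta$ interactions are unknown. We avoid it by using the instability of the $\Delta$. A sharp structure requires a long-lived intermediate state, and during this time the $\Delta$ decays at a known rate. The structure in $p\bar p$ is therefore tied to the cross section for $\Delta$ production. Our main result, Eq.~\eqref{eq:main}, is the exact form of this relation.

The closest earlier work is that of Guo, Hanhart, Wang and Zhao \cite{GHWZ}. For the $Z_c(3900)$, they compared a one-loop cusp with the production of the threshold channel and found that a prominent cusp calls for a resummation and a pole. Dong, Guo and Zou \cite{DGZ} analysed resummed cusps of stable particles with contact interactions. The smearing of a cusp by a width is discussed in Refs.~\cite{NP,HKN}, and the connection between absorption and time delay in Ref.~\cite{SS}. Our mathematical tools, the Cayley transform and interpolation in Hardy spaces, are classical \cite{NF}, and related inequalities have been applied to elastic $S$-matrices \cite{Flux}. To our knowledge, the resulting characterization of threshold line shapes and the limits on $\Delta$ production are new.

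The remainder of this section fixes the framework and the experimental input. Section~\ref{sec:one} treats a single threshold and Sec.~\ref{sec:two} two coupled thresholds. We apply the results to the data in Sec.~\ref{sec:dip} and discuss their scope in Sec.~\ref{sec:disc}.

\subsection{Definitions and conventions}
\noindent
We work with one-photon exchange and exact isospin, at the center-of-mass energy $E=\sqrt{q^2}$. All production amplitudes with $J^{PC}=1^{--}$ are normalized such that their squared modulus is a cross section. For the proton they form the vector
\begin{align}
 {\cal A}^p=\sqrt{\frac{4\pi\alpha^2\beta C}{3q^2}}\left(G_M,\ \sqrt{\frac{2m_p^2}{q^2}}\,G_E\right),
 \qquad \|{\cal A}^p\|^2=\sigma_{p\bar p},
\end{align}
with $\beta$ the proton velocity and $C$ the Coulomb factor.

The indices $i=1,2$ refer to $N\bar\Delta+\text{c.c.}$ and $\Delta\bar\Delta$. The cross sections $\sigma_i$ are summed over all charge states. The photon produces $N\bar\Delta$ only with isospin one, and half of an isovector $N\bar N$ state is $p\bar p$. We therefore define the isospin factors
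\begin{align}
 \eta_1=1/2,\qquad \eta_2=1 .
\end{align}
For numerical values we take $m_N=0.939$~GeV, $M_\pi=0.138$~GeV and the $\Delta$ pole at $m_\Delta-i\Gamma/2=(1.210-0.050\,i)$~GeV \cite{PDG}.

\subsection{Rescattering mechanisms}\label{sec:mech}
\noindent
We separate the states containing a $\Delta$ or $\bar\Delta$ from the remaining open channels, which comprise $N\bar N$ and all mesonic states. Eliminating the open channels by the Feshbach projection \cite{Feshbach} gives
\begin{align}
 \Big[Z(E)-H+\frac i2BB^\dagger\Big]\psi=v,\qquad
 {\cal A}={\cal A}_{\rm dir}+B^\dagger\psi .\label{eq:fesh}
\end{align}
Here $\psi$ is the state in the $\Delta$ sector and ${\cal A}$ is the vector of open-channel amplitudes. The self-adjoint operator $H$ contains the interactions in the $\Delta$ sector, and the bounded operator $B$ couples this sector to the open channels. The source $v$ is complex, since it includes the rescattering of directly produced hadrons. The inverse propagator $Z$ equals a number $z_i(E)$ in channel $i$. Its imaginary part is positive and describes the $\Delta$ decay, so that
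\begin{align}
 \sigma_i=2\,\im z_i\,\|\psi_i\|^2 .\label{eq:flux}
\end{align}
This is the isobar approximation, in which the decay enters through the $\Delta$ propagator and different decay chains do not interfere.

By a \emph{threshold explanation} of a structure near an energy $E_0$ we mean that all rapid energy dependence comes from $Z(E)$. Precisely, $H$ and $B$ are held at their values at $E_0$, while $v$ and ${\cal A}_{\rm dir}$ carry a common smooth factor $b(E)$ with $b(E_0)=1$. Then
\begin{align}
 {\cal A}(E)=b(E)\,\Phi\big(Z(E)\big).\label{eq:hyp}
\end{align}
Apart from the factor $b$, this is the usual leading-order assumption near a threshold \cite{DGZ}. Additional energy-dependent phases of $G_E$ and $G_M$ do not affect the limits that we obtain from cross sections. We distinguish two cases.

\emph{(a) Arbitrary interactions with a constant width.} Here $z=E-E_{\rm th}+i\Gth/2$, with $\Gth=\Gamma$ for $N\bar\Delta$ and $\Gth=2\Gamma$ for $\Delta\bar\Delta$. The kinetic energy is part of $H$. Any spin structure, partial wave, range and strength is allowed, and so are bound states and resonances.

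\emph{(b) $S$-wave cusps.} For contact interactions there is one $N\bar\Delta$ state, and one $\Delta\bar\Delta$ state for each isospin. Let $V=V_0-\frac i2\gamma\gamma^\dagger$ be the renormalized potential after the elimination of the open channels, and let $-J(E)$ be the diagonal matrix of loop functions. The production vertex obeys $\psi=v'-VJ\psi$, and the open-channel amplitudes are a constant minus $\gamma^\dagger J\psi$. Multiplying by $V^{-1}$ and using $\im V^{-1}=\frac12(V^{-1})^\dagger\gamma\gamma^\dagger V^{-1}$, we recover Eq.~\eqref{eq:fesh} with
\begin{align}
 Z=J,\qquad H=-\re V^{-1},\qquad B=(V^{-1})^\dagger\gamma .
\end{align}
Singular $V$ follow by continuity. Up to positive factors, the loop function for a complex $\Delta$ mass and the $N\bar\Delta$ loop function for a general $\Delta$ spectral function $\rho$ are
\begin{align}
 J=i\sqrt{E-E_{\rm th}+i\Gth/2},\qquad
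 J=i\int dm\,\rho(m)\sqrt{E-m_N-m+i0}\,.\label{eq:J}
\end{align}
The second form includes the energy dependence of the width.

\subsection{Data}\label{sec:data}
\noindent
The BESIII scan \cite{BESpp} contains three energies around the dip that are equally spaced by $h=77$~MeV:
\begin{align}
 E_-&=2.2324~\text{GeV}: & \sigma_{p\bar p}&=(341.9\pm5.7\pm10.1)~\text{pb},\notag\\
 E_0&=2.3094~\text{GeV}: & \sigma_{p\bar p}&=(148.0\pm3.1\pm5.7)~\text{pb},\\
 E_+&=2.3864~\text{GeV}: & \sigma_{p\bar p}&=(122.0\pm2.8\pm3.6)~\text{pb}.\notag
\end{align}
Treating all errors as uncorrelated, we obtain
\begin{align}
 Q=\frac{\sqrt{\sigma_{p\bar p}(E_+)\,\sigma_{p\bar p}(E_-)}}{\sigma_{p\bar p}(E_0)}=1.38\pm0.07 .
\end{align}
The smooth factor alone would give $Q_b=|b(E_+)b(E_-)|$. This equals one for an exponential of any slope, and is below $1.01$ for $|b|^2\propto E^{-n}$ with $n\le16$. The monopole times dipole form used in Ref.~\cite{BTG} gives $1.00$. We assume $Q_b\le1.01$. The excess to be explained is then
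\begin{align}
 D=Q/Q_b-1\ \ge\ 0.36\ (0.22).\label{eq:D}
\end{align}
Here and below, numbers in parentheses refer to $Q$ lowered by two standard deviations.

\section{Rescattering at a single threshold}\label{sec:one}
\noindent
In this section we first solve Eq.~\eqref{eq:fesh} relative to the energy $E_0$. From this solution we derive the set of possible line shapes.

\subsection{Resummation}
\noindent
A subscript $0$ denotes values at $E_0$. We define
\begin{align}
 Y&=2\,\im Z_0, & R&=\Big[Z_0-H+\frac i2BB^\dagger\Big]^{-1}, & \varphi&=Y^{1/2}\psi_0,\notag\\
 S&=1-iY^{1/2}RY^{1/2}, & T&=-iB^\dagger RY^{1/2}. &&
\end{align}
The inverse exists because the operator in brackets has a strictly positive imaginary part. By Eq.~\eqref{eq:flux}, $\|\varphi_i\|^2=\sigma_i(E_0)$.

For any vector $\chi$, put $u=RY^{1/2}\chi$. Then $2\,\im\langle u|Y^{1/2}\chi\rangle=\langle u|Yu\rangle+\|B^\dagger u\|^2$, and hence
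\begin{align}
 \|S\chi\|^2=\|\chi\|^2+\langle u|Yu\rangle-2\,\im\langle u|Y^{1/2}\chi\rangle=\|\chi\|^2-\|T\chi\|^2 .\label{eq:iso}
\end{align}
Next, we map each $z_i$ into the unit disk,
\begin{align}
 w_i=\frac{z_i-z_{i0}}{z_i-z_{i0}^*},\qquad W={\rm diag}(w_i),\qquad Z-Z_0=iYW(1-W)^{-1}.
\end{align}
With the factor $b$ removed, Eq.~\eqref{eq:fesh} reads $\psi=\psi_0-R(Z-Z_0)\psi$. In terms of $\xi=(1-W)^{-1}Y^{1/2}\psi$, it becomes $\xi=\varphi+SW\xi$. The change of the open-channel amplitudes is therefore
\begin{align}
 f\equiv\Phi(Z)-\Phi(Z_0)=TW\xi=T(1-WS)^{-1}W\varphi .\label{eq:f}
\end{align}
This holds to all orders, for one or several thresholds.

\subsection{Allowed line shapes}\label{sec:ell}
\noindent
Now let only one threshold be present, so that $W$ is a number $w$. We write $\sigma_\Delta$ for its production cross section at $E_0$. Choose further energies $E_1,\dots,E_n$ with distinct nonzero $w_j=w(E_j)$, and let $f_j=f(E_j)$. Our main result is
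\begin{align}
 \sum_{j,k=1}^n(K^{-1})_{jk}\,\langle f_j|f_k\rangle\ \le\ \sigma_\Delta,\qquad
 K_{jk}=\frac{w_jw_k^*}{1-w_jw_k^*}.\label{eq:main}
\end{align}
\emph{This condition is necessary in both cases of Sec.~\ref{sec:mech}. In case (a) it is also sufficient: every set of amplitudes that satisfies it is produced by some $H$, $B$, $v$ and ${\cal A}_{\rm dir}$.} The same statements hold for the $p\bar p$ components $f^p$ alone, with $\eta\sigma_\Delta$ on the right-hand side. In case (a) the matrix is
\begin{align}
 K_{jk}=\frac{(E_j-E_0)(E_k-E_0)}{\Gth\,[\Gth-i(E_j-E_k)]},\label{eq:Ka}
\end{align}
so the width is the only hadronic parameter.

To prove necessity, we expand Eq.~\eqref{eq:f} as $f=\sum_{l\ge1}a_lw^l$ with $a_l=TS^{l-1}\varphi$. By Eq.~\eqref{eq:iso}, the sum of the $\|a_l\|^2$ telescopes,
\begin{align}
 \sum_{l\ge1}\|a_l\|^2=\|\varphi\|^2-\lim_{l\to\infty}\|S^l\varphi\|^2\ \le\ \sigma_\Delta .\label{eq:H2}
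\end{align}
In each open channel we have $f=Xa$, with $X_{jl}=w_j^l$ and $XX^\dagger=K$. The first $n$ columns of $X$ are independent, so $K$ is invertible. Since $X^\dagger K^{-1}X$ is an orthogonal projector, $f^\dagger K^{-1}f\le a^\dagger a$. Summing over the channels gives Eq.~\eqref{eq:main}. Dropping channels only decreases the left-hand side, and the projection of an isovector amplitude on $p\bar p$ gives the factor $\eta_1$.

To prove sufficiency, consider first one open channel. With $c=K^{-1}f$, the function
\begin{align}
 f(w)=\sum_kc_k\frac{ww_k^*}{1-ww_k^*}
\end{align}
takes the prescribed values, and its Taylor coefficients satisfy $\sum_l|a_l|^2=f^\dagger K^{-1}f$. As a function of $z$, it is a constant plus $p(z)/q(z)$, where $q=\prod_k[z-z(E_k)^*]$ and $p$ is a polynomial of degree less than $n$. Write $q=q_1+iq_2$ with real polynomials $q_{1,2}$. All zeros of $q$ lie in the lower half-plane. By the Hermite--Biehler theorem \cite{Levin}, it follows that
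\begin{align}
 \frac{q_2(z)}{q_1(z)}=\frac12\sum_{k=1}^n\frac{B_k^2}{z-\epsilon_k},
\end{align}
with distinct real $\epsilon_k$ and nonzero real $B_k$. We take $H={\rm diag}(\epsilon_k)$ and the column $B=(B_k)$. Then Eq.~\eqref{eq:fesh} gives
\begin{align}
 B^\dagger\psi=\frac{q_1(z)}{q(z)}\sum_k\frac{B_kv_k}{z-\epsilon_k}.
\end{align}
The partial fractions of $p/q_1$ determine the $v_k$ for which this equals $p/q$, and ${\cal A}_{\rm dir}$ fixes $\Phi(Z_0)$.

The characteristic polynomial of $H-\frac i2BB^\dagger$ is $q$. Hence $S$ has the eigenvalues $w_k^*$, and $S^l\to0$. Equation~\eqref{eq:H2} is then an equality, so $\sigma_\Delta=f^\dagger K^{-1}f$. Any larger $\sigma_\Delta$ is obtained by adding a level that couples only to the photon. For several open channels we take a direct sum of such systems. A prescribed $f^p$ is realized by the isovector amplitude $\sqrt2f^p$ for $N\bar\Delta$, and by the amplitude $f^p/\sqrt2$ in each isospin for $\Delta\bar\Delta$. This completes the proof.

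The extremal systems have poles at $E_k-i\Gth$ and do not annihilate into mesons. Any flux into mesons uses up part of the sum in Eq.~\eqref{eq:H2} and reduces the effect on $p\bar p$.

\subsection{Periodic modulations}
\noindent
Equation~\eqref{eq:H2} also answers the question of periodicity. Suppose that in case (a) the $p\bar p$ amplitude is a constant plus $a\,e^{i\tau(E-E_0)}$ on some interval, with $\tau>0$. By analyticity, $f^p=a\,[e^{i\tau(z-z_0)}-1]$ in the whole disk. On the circle $|w|=1$ we have $z-z_0=t-i\Gth/2$ with real $t$. The uniform measure on the circle becomes $(\Gth/2\pi)\,dt/(t^2+\Gth^2/4)$, and the mean of $\cos\tau t$ is $e^{-\Gth\tau/2}$. Parseval's identity then gives
\begin{align}
 \eta\,\sigma_\Delta\ \ge\ \|a\|^2\big(e^{\Gth\tau}-1\big).\label{eq:per}
\end{align}
The required cross section grows exponentially with the frequency of the modulation.

The oscillation of Ref.~\cite{BTG} has the frequency $5.5$~GeV$^{-1}$ in the variable $E\sqrt{E^2/4m_p^2-1}$. Near 2.3~GeV this corresponds to $\tau\approx15.6$~GeV$^{-1}$. An amplitude with this period needs $\sigma_1\ge7.5\|a\|^2$ or $\sigma_2\ge21\|a\|^2$. The data determine only the modulus at discrete energies, so we do not assume exact periodicity below.

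\section{Coupled thresholds}\label{sec:two}
\noindent
We now keep both thresholds and allow arbitrary transitions between them. For the application we need the first and second differences at the energies $E_\pm$.

\subsection{Inclusion of the $N\bar\Delta$ + c.c. and $\Delta\bar\Delta$ channels}
\noindent
Let $\omega_\pm=\max_i|w_{i\pm}|$ and $\mu_\pm=(1-\omega_\pm^2)^{-1/2}$. Then
\begin{align}
 \|f^p_\pm\|\le\mu_\pm\sum_i|w_{i\pm}|\sqrt{\eta_i\sigma_i},\qquad
 \|f^p_++f^p_-\|\le\sum_iN_i\sqrt{\eta_i\sigma_i},\label{eq:two}
\end{align}
where the $\sigma_i$ are taken at $E_0$ and
\begin{align}
 N_i^2=|w_{i+}+w_{i-}|^2+\big(\omega_+\mu_+|w_{i+}|+\omega_-\mu_-|w_{i-}|\big)^2 .\label{eq:Ni}
\end{align}
To see this, note that Eq.~\eqref{eq:iso} makes $\chi\mapsto(T\chi,S\chi)$ an isometry. Its adjoint is a contraction,
\begin{align}
 \|T^\dagger a+S^\dagger y\|^2\le\|a\|^2+\|y\|^2 .\label{eq:adj}
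\end{align}
For a unit vector $a$ in the space of open channels, define $x_\pm$ by $x_\pm=T^\dagger a+S^\dagger W_\pm^\dagger x_\pm$. Equation~\eqref{eq:adj} gives $\|x_\pm\|^2\le1+\omega_\pm^2\|x_\pm\|^2$, that is, $\|x_\pm\|\le\mu_\pm$.

By Eq.~\eqref{eq:f}, the component $\varphi_i$ contributes $\langle w_{i\pm}^*x_\pm|\varphi_i\rangle$ to $\langle a|f_\pm\rangle$. Its contribution to $f_\pm$ thus has a norm of at most $\mu_\pm|w_{i\pm}|\sqrt{\sigma_i}$. For the sum $f_++f_-$ we use
\begin{align}
 \sum_\pm w_{i\pm}^*x_\pm=T^\dagger(w_{i+}+w_{i-})^*a+S^\dagger\sum_\pm w_{i\pm}^*W_\pm^\dagger x_\pm .
\end{align}
By Eq.~\eqref{eq:adj}, the norm of this vector is at most $N_i$. Finally, $S$, $T$ and $W$ conserve isospin, so the contribution of $\varphi_1$ is purely isovector. Projecting on $p\bar p$ and adding the two contributions yields Eq.~\eqref{eq:two}.

\subsection{Cusps without a bound state}\label{sec:nopole}
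\noindent
Below a threshold, $\im J$ is small and these bounds are weak, because a bound state can then produce a large effect with little $\Delta$ production. In case (b) with complex masses, we exclude this possibility by requiring $H\ge0$. This means that the real part of the matrix of inverse scattering lengths is non-negative. It is the situation of an attraction that does not bind, for which a cusp can appear as a peak \cite{DGZ}. It includes $V_0=0$, which corresponds to triangle graphs with point-like vertices and only the resummation required by unitarity.

We multiply the first of Eqs.~\eqref{eq:fesh} by $1-i$ and use
\begin{align}
 (1-i)\Big(H-\frac i2BB^\dagger\Big)=\Big(H-\frac12BB^\dagger\Big)-\frac i2\big(BB^\dagger+2H\big).
\end{align}
For $H\ge0$, the result is again of the form \eqref{eq:fesh}. The new inverse propagator is $(1-i)J$, and $B$ is enlarged by fictitious open channels with the coupling $\sqrt{2H}$. The solution $\psi$ and the physical amplitudes are unchanged. All bounds above therefore remain valid with the replacements
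\begin{align}
 z_i\to(1-i)J_i,\qquad \sigma_i\to g_i\sigma_i,\qquad g_i=1-\frac{\re J_{i0}}{\im J_{i0}} .\label{eq:rot}
\end{align}
The product $g_i\sigma_i=2(\im J_{i0}-\re J_{i0})\|\psi_{i0}\|^2$ measures the strength of the production vertex. Below threshold it stays finite when the width goes to zero.

\section{The dip at 2.31 GeV}\label{sec:dip}
\noindent
To confront the bounds with cross sections, we put $u_\pm=f_\pm^p/\|\Phi_0^p\|$ and $\hat n=\Phi_0^p/\|\Phi_0^p\|$. Then $Q/Q_b=\|\hat n+u_+\|\,\|\hat n+u_-\|$. The inequality between the geometric and arithmetic means gives
\begin{align}
 D\ \le\ \|u_++u_-\|+\tfrac12\big(\|u_+\|^2+\|u_-\|^2\big).\label{eq:test}
\end{align}
Neither the phases of the FFs nor their ratio enter. We express the results through
\begin{align}
 r_i^2=\eta_i\,\sigma_i(E_0)/\sigma_{p\bar p}(E_0).
\end{align}
All numbers below are evaluations of closed formulas, and no fit is made.

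\subsection{Individual thresholds}
\noindent
For one threshold, Eq.~\eqref{eq:H2} and the Cauchy--Schwarz inequality give $\|u_\pm\|^2\le K_{\pm\pm}r^2$ and $\|u_++u_-\|\le Nr$. Thus
\begin{align}
 D\le Nr+Mr^2,\qquad N^2=K_{++}+K_{--}+2\,\re K_{+-},\qquad M=\tfrac12(K_{++}+K_{--}).\label{eq:single}
\end{align}
In case (a), Eq.~\eqref{eq:Ka} gives $M=h^2/\Gth^2$ and $N^2=8M^2/(1+4M)$. In case (b) with a complex mass, the $w_\pm$ follow from the first form in Eq.~\eqref{eq:J}.

To test the effect of an energy-dependent width, we use the model
\begin{align}
 \rho\propto\frac{x^{3/2}}{(x-x_1)(x-x_2)(x-x_3)},\qquad x=m-m_N-M_\pi>0,\label{eq:rho}
\end{align}
with $x_{1,2}=(0.133\mp0.050\,i)$~GeV and $x_3=-0.3$~GeV. It has the $P$-wave threshold behavior, the $\Delta$ pole and a barrier factor. Let
\begin{align}
 e=E-2m_N-M_\pi,\qquad y_j=\sqrt{1-e/x_j},\qquad d_j=\frac{x_j^2}{\prod_{k\ne j}(x_j-x_k)} .
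\end{align}
For $e<0$, we decompose $x/\prod_j(x-x_j)$ into partial fractions and integrate in the variable $\sqrt{1-e/x}$. This gives $J=\ln(-e)+\sum_jd_jy_j\ln[(1+y_j)/(1-y_j)]$, up to a real divergent constant that is absorbed in $H$. The continuation to $e>0$ is
\begin{align}
 J=\ln e-i\pi+\sum_{j=1}^3d_jy_j\Big[\ln\frac{y_j+1}{y_j-1}+i\pi\Big],
\end{align}
with principal branches. With $e$ in GeV, its values at $E_-$, $E_0$ and $E_+$ are $0.269+1.190\,i$, $0.688+1.999\,i$ and $0.965+2.692\,i$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|c|c|c|}
\hline
channel & treatment & $w_-$ & $w_+$ & $N$ & $M$ & lower limit (pb)\\
\hline
$N\bar\Delta$ & (a) & $0.372+0.483i$ & $0.372-0.483i$ & 0.913 & 0.593 & 31 (13)\\
$N\bar\Delta$ & (b), complex mass & $-0.147+0.035i$ & $0.095-0.011i$ & 0.066 & 0.0163 & 2800 (1300)\\
$N\bar\Delta$ & (b), Eq.~\eqref{eq:rho} & $-0.232+0.162i$ & $0.151-0.050i$ & 0.173 & 0.0565 & 590 (270)\\
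$\Delta\bar\Delta$ & (a) & $0.129+0.335i$ & $0.129-0.335i$ & 0.332 & 0.148 & 94 (42)\\
\hline
\end{tabular}
\caption{Lower limits on $\sigma_1$ or $\sigma_2$ at 2.3094~GeV if one threshold alone generates the dip, from Eqs.~\eqref{eq:D} and \eqref{eq:single}. The limits are rounded down.}\label{tab:lim}
\end{table}

The results are collected in Tab.~\ref{tab:lim}. The energy dependence of the width matters, and for the $N\bar\Delta$ cusp the third line is the more realistic one. Halving $|x_3|$ changes its limit from 590 to 690~pb. Even so, the cusp needs an $N\bar\Delta$ cross section four times larger than that for $p\bar p$, whatever the strength of the rescattering. The much lower limit in the first line applies when resonances in the $N\bar\Delta$ system are admitted.

\subsection{Simultaneous treatment}
\noindent
Finally, we turn to the scenario of Ref.~\cite{LHM}, with cusps at both thresholds. We use complex masses and the condition $H\ge0$ of Sec.~\ref{sec:nopole}. Equations~\eqref{eq:J} and \eqref{eq:rot} give
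\begin{align}
 w_{1-}&=-0.0742+0.1593\,i, & w_{1+}&=0.0817-0.0869\,i, & g_1&=1.152,\notag\\
 w_{2-}&=0.0675+0.1004\,i, & w_{2+}&=-0.0235-0.1585\,i, & g_2&=3.597,
\end{align}
and Eq.~\eqref{eq:Ni} gives $N_1=0.0888$ and $N_2=0.0870$. Inserting Eq.~\eqref{eq:two} into Eq.~\eqref{eq:test} and rounding the coefficients up, we find
\begin{align}
 D\le0.096\,r_1+0.166\,r_2+0.027\,r_1^2+0.085\,r_1r_2+0.075\,r_2^2 .\label{eq:joint}
\end{align}
Let $s^2=2r_1^2+r_2^2=(\sigma_1+\sigma_2)/\sigma_{p\bar p}$. Maximizing the linear and the quadratic part separately at fixed $s$ gives $D\le0.18\,s+0.088\,s^2$. With Eq.~\eqref{eq:D}, this implies
\begin{align}
 \sigma_1+\sigma_2\ \ge\ 220\ (100)~\text{pb}\qquad\text{at }E=2.3094~\text{GeV}.\label{eq:final}
\end{align}
If $N\bar\Delta$ production does not exceed $p\bar p$ production, Eq.~\eqref{eq:joint} requires $\sigma_2\ge130\ (40)$~pb. This would have to hold at an energy 110~MeV below $2m_\Delta$.

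\section{Discussion and Conclusions}\label{sec:disc}
\noindent
We have determined what the $\Delta$ thresholds can do to the timelike nucleon FFs once the rescattering is summed to all orders. The normalization of the effect, a free parameter in Ref.~\cite{LHM}, is limited by the $\Delta$ production cross section. For a constant width, Eq.~\eqref{eq:main} is necessary and sufficient, so it cannot be improved without further information on the interactions. The derivation applies equally to other thresholds with an unstable particle.

For the dip at 2.31~GeV, a cusp explanation requires $\Delta$ production at least comparable to $p\bar p$ production, and the $N\bar\Delta$ cusp alone requires considerably more. One third of $\sigma_1$ appears in the $p\bar p\pi^0$ final state. The third line of Tab.~\ref{tab:lim} therefore corresponds to at least $190\ (90)$~pb in this channel. BESIII has measured $e^+e^-\to p\bar p\pi^0$ at this energy \cite{BESpi}, and has searched for $\Delta^{++}\bar\Delta^{--}$ there without finding a significant signal \cite{BESD}. We have not extracted $\sigma_1$ and $\sigma_2$ from these data, which would need an isobar and isospin decomposition. Our limits are thus necessary conditions, and we do not claim an experimental exclusion.

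The numerical limits rest on three assumptions. First, the dip is attributed to the thresholds in the sense of Eq.~\eqref{eq:hyp}. Any other energy dependence adds a term to $f_\pm$ in Eq.~\eqref{eq:test}, and curvature supplied by the background lowers $D$. Second, the cusp limits assume short-range $S$-wave interactions, whereas the first and last lines of Tab.~\ref{tab:lim} do not. Third, the $\Delta\bar\Delta$ channel is treated with a constant width, which overestimates the real cross section below threshold. For this channel, Eq.~\eqref{eq:joint} is best read as a limit on the vertex strength $g_2\sigma_2$.

If $\Delta$ production turns out to be below these limits, another mechanism must contribute, for instance a bound state or resonance, or the $N\bar N$ final-state interaction. Hyperon channels also deserve attention, since the three energies used here lie about 1~MeV above the $\Lambda\bar\Lambda$, $\Lambda\bar\Sigma^0$ and $\Sigma^0\bar\Sigma^0$ thresholds. A finer scan of the dip, together with the $N\bar N\pi$ and $N\bar N\pi\pi$ cross sections at its center, would allow Eq.~\eqref{eq:main} to be tested with more than three points.

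\begin{thebibliography}{99}
\bibitem{BaBar} J.~P.~Lees {\it et al.} [BABAR], Phys. Rev. D {\bf 87}, 092005 (2013).
\bibitem{BTG} A.~Bianconi and E.~Tomasi-Gustafsson, Phys. Rev. Lett. {\bf 114}, 232301 (2015).
\bibitem{BESpp} M.~Ablikim {\it et al.} [BESIII], Phys. Rev. Lett. {\bf 124}, 042001 (2020), Table I.
\bibitem{BESnn} M.~Ablikim {\it et al.} [BESIII], Nature Phys. {\bf 17}, 1200 (2021).
\bibitem{Rosner} J.~L.~Rosner, Phys. Rev. D {\bf 74}, 076006 (2006).
\bibitem{LHM} I.~T.~Lorenz, H.-W.~Hammer and U.-G.~Mei{\ss}ner, Phys. Rev. D {\bf 92}, 034018 (2015), arXiv:1506.02282.
\bibitem{Lin} Y.-H.~Lin, H.-W.~Hammer and U.-G.~Mei{\ss}ner, Phys. Rev. Lett. {\bf 128}, 052002 (2022).
\bibitem{Yan} B.~Yan {\it et al.}, arXiv:2312.04866.
\bibitem{Cao} X.~Cao, J.-P.~Dai and H.~Lenske, Phys. Rev. D {\bf 105}, L071503 (2022).
\bibitem{Yang} Q.-H.~Yang {\it et al.}, arXiv:2206.01494.
\bibitem{Qian} R.-Q.~Qian {\it et al.}, arXiv:2211.11555.
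\bibitem{Ji} T.~Ji and U.-G.~Mei{\ss}ner, arXiv:2607.06168.
\bibitem{Salnikov} S.~G.~Salnikov, A.~E.~Bondar and A.~I.~Milstein, arXiv:2608.08769.
\bibitem{GHWZ} F.-K.~Guo, C.~Hanhart, Q.~Wang and Q.~Zhao, Phys. Rev. D {\bf 91}, 051504 (2015).
\bibitem{DGZ} X.-K.~Dong, F.-K.~Guo and B.-S.~Zou, Phys. Rev. Lett. {\bf 126}, 152001 (2021).
\bibitem{NP} M.~Nauenberg and A.~Pais, Phys. Rev. {\bf 126}, 360 (1962).
\bibitem{HKN} C.~Hanhart, Yu.~S.~Kalashnikova and A.~V.~Nefediev, Phys. Rev. D {\bf 81}, 094028 (2010).
\bibitem{SS} D.~V.~Savin and H.-J.~Sommers, Phys. Rev. E {\bf 68}, 036211 (2003).
\bibitem{NF} B.~Sz.-Nagy and C.~Foias, {\it Harmonic Analysis of Operators on Hilbert Space} (North-Holland, 1970).
\bibitem{Flux} J.~Elias Mir\'o {\it et al.}, Phys. Rev. Lett. {\bf 123}, 221602 (2019).
\bibitem{PDG} S.~Navas {\it et al.} [Particle Data Group], Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{Feshbach} H.~Feshbach, Ann. Phys. {\bf 5}, 357 (1958).
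\bibitem{Levin} B.~Ya.~Levin, {\it Distribution of Zeros of Entire Functions} (AMS, 1964), Chap.~VII.
\bibitem{BESpi} M.~Ablikim {\it et al.} [BESIII], Phys. Rev. D {\bf 110}, 052006 (2024).
\bibitem{BESD} M.~Ablikim {\it et al.} [BESIII], arXiv:2305.12166.
\end{thebibliography}
\end{document}
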